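\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*),itemsep=0pt,topsep=5pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\renewcommand{\P}{{\mathbf P}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Real degenerations with arbitrary special fibre and straightening mapping cylinders}
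\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The real-oriented blow-up of a totally real semi-stable degeneration has a topologically trivial real locus. We determine exactly which real degenerations have this property, allowing arbitrary singularities along the special fibre. If the total space is smooth and the fibres have dimension at most four, it suffices that the blown-up special fibre is a manifold. This fails in every higher dimension, and fundamental groups are the only obstruction. We also prove a relative version and a version over bases of any dimension.
\end{abstract}

\section{Introduction}

Let $\pi\colon X\to\DD$ be a proper holomorphic map from a complex space to the unit disc, and suppose that $X$ carries an anti-holomorphic involution lifting complex conjugation. We call $\pi$ a \emph{real degeneration of dimension $n$} if $X\setminus X_0$ is a complex manifold of dimension $n+1$ on which $\pi$ is a submersion. Nothing is assumed along the special fibre $X_0$.

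For $p\in\R X_0$, intersect $\R X\cap\{\pi>0\}$ with a small sphere around $p$. The connected components of this intersection are the \emph{chambers} at $p$. The \emph{positive real-oriented blow-up} $\wt\pi\colon\R\wt X^+\to[0,1)$ is obtained from $\R X\cap\{\pi>0\}$ by adding one point for each $p$ and each chamber at $p$. The added points form a compact polyhedron, the \emph{real positive special fibre} $\R\wt X_0^+$. Precise definitions are given in Sections~\ref{sec:sub} and~\ref{sec:blowup}.

If $\pi$ is totally real semi-stable, these are the spaces studied by Rau, who proved that statement (a) below holds in that case \cite[Theorem 1.1]{Rau}. Our first result describes the exact range of validity of this statement.

\begin{theorem}\label{thm:main}
For a real degeneration $\pi\colon X\to\DD$ of dimension $n$, the following are equivalent.
\begin{enumerate}
\item There is a homeomorphism $H\colon\R\wt X_0^+\times[0,1)\to\R\wt X^+$ with $\wt\pi(H(x,t))=t$.
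\item The space $\R\wt X_0^+$ is a topological $n$-manifold and all chambers are contractible.
\item All chambers are homeomorphic to $\R^n$.
\end{enumerate}
In this case, $\R\wt X_0^+$ is homeomorphic to $\R X_t$ for all $t\in(0,1)$.
\end{theorem}

In the totally real semi-stable case the chambers are spherical orthants, so (c) is evident. Condition (c) also holds for many degenerations that are not toroidal, such as general perturbations of arbitrary real hyperplane arrangements (Example~\ref{ex:arrangement}).

For the last sentence of the theorem it is plainly necessary that $\R\wt X_0^+$ is an $n$-manifold. When the total space is smooth, one may hope that this alone is sufficient. The next theorem settles the question. Since $\R\wt X^+$ deformation retracts onto its special fibre, there is a \emph{specialisation map} $\spe\colon\R X_t\to\R\wt X_0^+$, well defined up to homotopy.

\begin{theorem}\label{thm:smooth}
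Let $\pi$ be a real degeneration of dimension $n$ such that $\R X$ is smooth and $\R\wt X_0^+$ is a topological $n$-manifold.
\begin{enumerate}
\item If $n\le4$, or if $\R\wt X_0^+$ is a PL manifold outside a finite set, then the conditions of Theorem~\ref{thm:main} hold.
\item In general, they hold if and only if all chambers are simply connected.
\item The map $\spe$ is an isomorphism on integral homology. It is homotopic to a homeomorphism if and only if it is injective on fundamental groups.
\end{enumerate}
The bound in (a) is sharp. For every $n\ge5$ there is a projective real degeneration with $X$ smooth for which $\R\wt X_0^+$ is a topological $n$-manifold that is not homotopy equivalent to $\R X_t$.
\end{theorem}

In particular, for $\R X$ smooth and $n\le4$, the whole family $\R\wt X^+$ is trivial as soon as its special fibre is homeomorphic to a general one. There is also a relative criterion, which contains \cite[Theorem 1.2]{Rau}. Transversality is defined in Section~\ref{sec:relative}.

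\begin{theorem}\label{thm:relative}
Let $\pi$ be a real degeneration with $\R X$ smooth, and let $Y_1,\dots,Y_m\subset\R X$ be a transversal collection of closed analytic submanifolds. Put $Y_I=\bigcap_{i\in I}Y_i$ and $Y_\emptyset=\R X$. There exists a homeomorphism $H$ as in Theorem~\ref{thm:main} with
\[
H\bigl(\wt Y^+_{i,0}\times[0,1)\bigr)=\wt Y_i^+\qquad\text{for } i=1,\dots,m
\]
if and only if, for every $I\subset\{1,\dots,m\}$, all chambers of $\pi|_{Y_I}$ are homeomorphic to Euclidean spaces.
\end{theorem}

Finally, the same condition characterises fibre bundles over bases of any dimension.

\begin{theorem}\label{thm:base}
Let $f\colon E\to B$ be a continuous subanalytic map of compact subanalytic sets. Suppose that the fibres over a dense subanalytic subset $B^\circ\subset B$ are analytic $n$-manifolds. Then $f$ is a topological fibre bundle if and only if the following holds for every subanalytic arc $\gamma\colon[0,1]\to B$ with $\gamma((0,1])\subset B^\circ$: the pull-back $E_\gamma\to[0,1]$ has exactly one chamber at each point over $0$, and this chamber is homeomorphic to $\R^n$.
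\end{theorem}

\paragraph{Motivation and context}
The most general earlier triviality theorem of this kind is due to Nakayama and Ogus \cite[Theorem 5.1]{NO}. It says that a proper, separated, exact and relatively log smooth morphism induces a topological fibre bundle on Kato--Nakayama spaces; see \cite{PP} for a recent survey. Arg\"uz \cite[Proposition 6.4]{Arg} extended it to real loci, and Ambrosi and Manzaroli \cite{AM} used the real version to bound Betti numbers. For complex normal crossing degenerations, Fern\'andez de Bobadilla and Pe{\l}ka \cite{FP} obtained a smooth refinement. Like \cite{Rau}, all these works give sufficient conditions and rely on toric local models. Our criteria are necessary as well as sufficient, and use no local model.

Outside the totally real case, our blow-up may differ from the real locus of the Kato--Nakayama space. For $\pi=x^2+y^2$ we add a point, whereas the latter adds a circle. Theorem~\ref{thm:base} applies to any subanalytic model, including the logarithmic ones, although it does not replace the local toric computations of \cite{NO}.

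For isolated critical points on a smooth space, the relation between topological triviality and the Milnor fibre being a disc goes back to Church and Lamotke \cite{CL}; see also King \cite{Kin}. Fern\'andez de Bobadilla and Koll\'ar \cite{FK} characterise complex homology fibre bundles with isolated singularities through their Milnor fibres, and they also use a reduction to arcs. A piecewise linear predecessor of Theorem~\ref{thm:main} is Cohen's theory of transverse cellular maps \cite{Coh}.

The proof in \cite{Rau} straightens corners along a vector field. We describe $\R\wt X^+$ as a mapping cylinder instead, and straighten it with the cell-like approximation theorem. The resulting trivialisation is only topological, and in general it cannot be subanalytic (Example~\ref{ex:mazur}). Two further ideas are borrowed from the theory of wild embeddings, for which see \cite{DV}: attaching an external collar to repair a wild boundary, and producing wild polyhedra by double suspension.

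\section{Subanalytic degenerations}\label{sec:sub}

Only the real locus enters our arguments, so we work in the following setting. Subanalytic sets and maps are understood to be globally subanalytic. A \emph{subanalytic $n$-manifold} is a subanalytic set that is locally subanalytically homeomorphic to an open ball in $\R^n$.

\begin{definition}
A \emph{subanalytic degeneration of dimension $n$} is a continuous subanalytic function $f\colon Z\to\R$ on a compact subanalytic set such that $Z_t=f^{-1}(t)$ is a subanalytic $n$-manifold for all small $t>0$. We put $Z^+=\{f>0\}$.
\end{definition}

A real degeneration gives the example $Z=\R X\cap\pi^{-1}([-\frac12,\frac12])$. It is embedded in a Euclidean space by means of finitely many charts and a subanalytic partition of unity. We use three standard results.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} A continuous subanalytic function on a compact set admits a subanalytic triangulation in which it is affine on each simplex. Finitely many given subanalytic subsets can be made unions of open simplices \cite[Theorem II.3.1]{Shi}, \cite[Theorem 4.5]{Cos}.
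\item\label{S2} Compact polyhedra, each with a finite list of subpolyhedra, are PL homeomorphic if they are subanalytically homeomorphic \cite[\S4]{SY}.
\item\label{S3} The target of a continuous subanalytic map has a finite subanalytic partition such that the map is subanalytically trivial over each piece, compatibly with finitely many given subanalytic subsets of the source \cite[Chapter 9]{vdD}.
\end{enumerate}

Let $p\in Z_0$, and let $\rho\ge0$ be a continuous subanalytic function vanishing only at $p$. The \emph{chambers} at $p$ are the components of $Z^+\cap\rho^{-1}(\delta)$ for small $\delta>0$. Applying \ref{S1} to $\rho$ and then \ref{S2} shows that, up to homeomorphism, they do not depend on $\rho$ or $\delta$. They can be computed in the link of $p$ in any triangulation compatible with $Z^+$. Likewise, \ref{S2} shows that triangulated subanalytic manifolds are PL manifolds.

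Fix a triangulation $K$ of $Z$ such that $f$ is affine on simplices and $Z_0$ is a subcomplex $K_0$. No simplex then has vertices of both signs. Any given point of $Z_0$ can be made a vertex. Choose $\eps>0$ smaller than all positive values of $f$ at vertices. By \ref{S3}, we may also assume that $f^{-1}((0,2\eps))$ is a subanalytic $(n+1)$-manifold and that $Z_\eps$ is an $n$-manifold.

Let $K_+$ be the subcomplex spanned by the positive vertices. Each $x\in Z^+\setminus K_+$ has a unique expression
\[
x=(1-s)\,a(x)+s\,b(x),\qquad 0<s<1,
\]
with $a(x)\in Z_0$ and $b(x)\in K_+$ in a common simplex. Sliding towards $b(x)$ deformation retracts both $Z^+$ and $\{f\ge\eps\}$ onto $K_+$. Sliding towards $a(x)$ gives a continuous map
\begin{equation}\label{eq:Phi}
\Phi\colon Z_\eps\times[0,\eps]\to Z,\qquad \Phi(x,t)=a(x)+\tfrac t\eps\,(x-a(x)).
\end{equation}
It satisfies $f(\Phi(x,t))=t$ and maps $Z_\eps\times(0,\eps]$ homeomorphically onto $f^{-1}((0,\eps])$. These constructions apply to any finite complex with a simplexwise affine function whose zero set is a subcomplex. In particular, they apply to links.

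For $\sigma\in K_0$, let $L_\sigma$ be its link in $K$ and put $P_\sigma=L_\sigma\cap K_+$. To a component $P$ of $P_\sigma$ we associate
\begin{equation}\label{eq:notation}
\begin{gathered}
d=n-\dim\sigma,\qquad U=\text{the component of }L_\sigma\cap Z^+\text{ containing }P,\\
F=U\cap\{f\ge\eps\}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:F}
The set $F$ is a compact PL $d$-manifold with boundary $U\cap Z_\eps$. The set $U$ is obtained from $F$ by attaching an open collar, and $P\simeq F\simeq U$. The chambers at an interior point of $\sigma$ correspond bijectively to the components of $P_\sigma$ and are homotopy equivalent to them. If $\sigma$ is a vertex, the chamber corresponding to $P$ is homeomorphic to $U$.
\end{lemma}

\begin{proof}
Let $\tau\in L_\sigma$ have a positive vertex. The interior of $\sigma*\tau$ meets the manifold $f^{-1}((0,2\eps))$. Hence the link of $\sigma*\tau$ in $K$, which is the link of $\tau$ in $L_\sigma$, is a PL sphere of dimension $d-\dim\tau-1$. So $U$ is a PL $d$-manifold. The level $\eps$ contains no vertex, so it is a bicollared PL hypersurface of $U$. The collar and the homotopy equivalences come from the two slidings in $L_\sigma$. Finally, the link of an interior point of $\sigma$ is $\partial\sigma*L_\sigma$, and its positive vertices span $P_\sigma$.
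\end{proof}

\section{Real-oriented blow-ups}\label{sec:blowup}

We use the endpoint modification of $Z^+$, as in \cite{HPV} and \cite[Section 8]{Rau}. It is a case of Fox's completion of a spread \cite{Fox}.

\begin{definition}
An \emph{end} of $Z^+$ at $p\in Z$ is an element $e=(e_V)$ of $\varprojlim\pi_0(V\cap Z^+)$, where $V$ runs through the open neighbourhoods of $p$. The \emph{positive real-oriented blow-up} $\wt Z^+$ is the set of all pairs $(p,e)$. A basis of its topology is given by the sets $\{(p,e): p\in V,\ e_V=C\}$, for $V\subset Z$ open and $C$ a component of $V\cap Z^+$. We put $\alpha(p,e)=p$, $\wt f=f\circ\alpha$ and $\wt Z_0^+=\wt f^{-1}(0)$.
\end{definition}

This space is Hausdorff, and $\alpha$ is a homeomorphism over $Z^+$. The ends at $p\in Z_0$ are the chambers at $p$, because $p$ has a basis of conical neighbourhoods. The construction is local and depends only on the topological pair $(Z,Z^+)$, so it also defines $\R\wt X^+$. For $f=x_1\cdots x_k$ it gives the disjoint union of the closed orthants on which $f\ge0$, in agreement with \cite[Lemma 3.1]{Rau}. From now on we abbreviate
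\[
M=Z_\eps,\qquad N=\wt Z_0^+.
\]
The next two lemmas do not use that $M$ is a manifold.

\begin{lemma}\label{lem:cylinder}
There is a surjection $\spe\colon M\to N$ whose mapping cylinder is homeomorphic to $\wt f^{-1}([0,\eps])$ over $[0,\eps]$. If $p$ is an interior point of $\sigma\in K_0$, the fibres of $\spe$ over the points of $\alpha^{-1}(p)$ are homeomorphic to the components of $P_\sigma$.
\end{lemma}

\begin{proof}
Let $V\subset\{f<\eps\}$ be open. Removing $M\times\{0\}$ does not disconnect a connected open subset of $M\times[0,\eps]$. Hence the components of $V\cap Z^+$ correspond bijectively to those of $\Phi^{-1}(V)$.

As $V$ shrinks to $p\in Z_0$, the sets $\Phi^{-1}(V)$ form a neighbourhood basis of the compact set $\Phi^{-1}(p)$. So the ends at $p$ are the components of $\Phi^{-1}(p)$. This defines a surjective lift $\wt\Phi\colon M\times[0,\eps]\to\wt f^{-1}([0,\eps])$ of $\Phi$. It is continuous, since the preimage of a basic open set is a component of an open subset of a locally connected space. By compactness it is a quotient map. Put $\spe=\wt\Phi(\cdot,0)$.

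For the last claim, $x\mapsto b(x)$ identifies $\Phi^{-1}(p)=\{x\in M: a(x)=p\}$ with $P_\sigma$.
\end{proof}

\begin{lemma}\label{lem:cells}
The space $\wt Z^+$ is a compact polyhedron, made of cells that $\alpha$ maps homeomorphically onto simplices of $K$. The cells of $N$ are indexed by the pairs $(\sigma,P)$, with $\sigma\in K_0$ and $P$ a component of $P_\sigma$. In the notation \eqref{eq:notation}, the link of $(\sigma,P)$ in $\wt Z^+$ is the endpoint modification $\wt U$ of $U\subset L_\sigma$, and its link in $N$ is $\Lambda=\wt U\setminus U$. There is a surjection
\begin{equation}\label{eq:g}
g\colon\partial F\to\Lambda
\end{equation}
each of whose fibres is homeomorphic to a component of some $P_{\sigma'}$ with $\sigma'\supsetneq\sigma$.
\end{lemma}

\begin{proof}
Let $\kappa\in K$ have a positive vertex. A small ball around a point of $\kappa$ meets $\kappa\cap Z^+$ in a non-empty convex set. Hence $\alpha$ has a unique continuous section over $\kappa$. Write $\kappa=\sigma*\tau$, with $\sigma\in K_0$ possibly empty and $\tau\in K_+$. Over the interior of a face $\sigma''$ of $\sigma$, the section selects the component of $P_{\sigma''}$ that contains $\tau$. These sections cover $\wt Z^+$, and their faces give the stated cell structure.

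The open star of $\sigma$ is the product of the interior of $\sigma$ with the open cone over $L_\sigma$, compatibly with the sign of $f$. So the cells properly containing $(\sigma,P)$ are the joins of $\sigma$ with the cells of $\wt U$. This describes the two links.

Now apply Lemma~\ref{lem:cylinder} to $f|_{L_\sigma}$ and restrict to the component $U$. This gives $g$. The link of $\tau$ in $L_\sigma$ is $L_{\sigma*\tau}$, so the fibres are as claimed.
\end{proof}

\begin{remark}
Let $c(\sigma)$ be the number of chambers at an interior point of $\sigma$. The lemma gives $\chi(N)=\sum_{\sigma\in K_0}(-1)^{\dim\sigma}c(\sigma)$. On a semi-stable stratum of codimension $k$ we have $c=2^{k-1}$, which yields the formula of \cite[Theorem 1.3]{Rau}.
\end{remark}

\section{Straightening mapping cylinders}\label{sec:straight}

We need the following results from geometric topology. Homology has integer coefficients, manifolds have no boundary unless stated otherwise, and $S^{-1}=\emptyset$.

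\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Consider a proper surjection of locally compact polyhedra whose fibres are polyhedra. If the fibres are acyclic, it is an isomorphism on homology (Vietoris--Begle). If they are contractible, it is a homotopy equivalence \cite{Sma,Lac}.
\item\label{T2} A surjection of closed topological $n$-manifolds whose fibres are contractible polyhedra is a uniform limit of homeomorphisms. This is the cell-like approximation theorem, \cite{SieCE} for $n\ne4$ and \cite[Corollary 2.6.2]{Qui} for $n=4$. For $n=3$ it relies on \cite{Arm} and the Poincar\'e conjecture.
\item\label{T3} The homeomorphism group of a closed manifold is locally contractible \cite{Cer,EK}.
\item\label{T4} A polyhedral homology $n$-manifold is a topological manifold if $n\le2$. For $n\ge3$, it is one if and only if the links of all points are simply connected \cite{Edw,GS}; see also \cite[\S10.4]{Dav}.
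\item\label{T5} A closed topological manifold homotopy equivalent to $S^n$ is homeomorphic to $S^n$ \cite{New,Fre,MT}.
\end{enumerate}

The following consequence is well known in decomposition theory. We include the short proof.

\begin{proposition}\label{prop:cyl}
Let $h\colon M\to N$ be a surjection from a closed $n$-manifold onto a compact polyhedron, and suppose that its fibres are polyhedra. Then $\Cyl(h)\to[0,\eps]$ is trivial if and only if $N$ is a topological $n$-manifold and all fibres of $h$ are contractible.
\end{proposition}

\begin{proof}
A trivialisation can be normalised to be the identity on $N$. It then amounts to a continuous family of maps $h_t\colon M\to N$ such that $h_0=h$ and $h_t$ is a homeomorphism for $t>0$.

Suppose that such a family exists. Then $N$ is an $n$-manifold. Let $P=h^{-1}(y)$ and let $O\subset M$ be a neighbourhood of $P$ that retracts onto $P$. Choose open balls $D',D\subset N$ with $y\in D'$, $\overline{D'}\subset D$ and $h^{-1}(D)\subset O$. For small $t>0$ we have
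\[
P\subset h_t^{-1}(D')\subset h^{-1}(D)\subset O.
\]
So the identity of $P$ factors through a ball, and $P$ is contractible.

Conversely, suppose that $N$ is an $n$-manifold and the fibres are contractible. By \ref{T3} there is a sequence $\delta_j$, decreasing to $0$, with the following property: a homeomorphism of $N$ within $2\delta_j$ of the identity is isotopic to the identity through homeomorphisms within $1/j$ of it. By \ref{T2} there are homeomorphisms $k_j\colon M\to N$ within $\delta_j$ of $h$. Applying the property to $k_{j+1}k_j^{-1}$ gives an isotopy from $k_j$ to $k_{j+1}$ that stays within $\delta_j+1/j$ of $h$. Run this isotopy as $t$ decreases from $\eps/j$ to $\eps/(j+1)$. The concatenation is the required family.
\end{proof}

\begin{theorem}\label{thm:sub}
For a subanalytic degeneration of dimension $n$, the following are equivalent.
\begin{enumerate}
\item The map $\wt f$ is trivial over $[0,\eps]$.
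\item The space $N$ is a topological $n$-manifold and all chambers are contractible.
\item All chambers are homeomorphic to $\R^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:F} and~\ref{lem:cylinder}, the fibres of $\spe$ are homotopy equivalent to the chambers. Hence (a) and (b) are equivalent by Proposition~\ref{prop:cyl}.

To compare (b) and (c), we may assume that all chambers are contractible. For each cell $(\sigma,P)$, the compact $d$-manifold $F$ is then contractible, so $\partial F$ has the homology of $S^{d-1}$. The fibres of the map \eqref{eq:g} are contractible too. By \ref{T1} we obtain
\begin{equation}\label{eq:link}
\partial F\simeq\Lambda .
\end{equation}
Thus $N$ is a polyhedral homology $n$-manifold. If $n\le2$, then $N$ is a manifold and contractible $n$-manifolds are Euclidean, so both (b) and (c) hold.

Let $n\ge3$ and $y\in N$. The homotopy type of the link of $y$ does not depend on the triangulation, so we may assume that $\alpha(y)$ is a vertex. The chamber corresponding to $y$ is then $U$. By \ref{T4} and \eqref{eq:link}, it remains to see that $U\cong\R^n$ if and only if $\partial F$ is simply connected.

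If $U\cong\R^n$, then $U$ is simply connected at infinity. Its end is $\partial F\times(0,\eps]$, so $\partial F$ is simply connected. Conversely, if $\partial F$ is simply connected, it is a sphere by \ref{T5}. The one-point compactification of $U$ is $F$ with a cone attached along $\partial F$. It is therefore a closed manifold homotopy equivalent to $S^n$. A second application of \ref{T5} gives $U\cong\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:sub} to $Z=\R X\cap\pi^{-1}([-\frac12,\frac12])$. Over $(0,1)$, the map $\wt\pi$ is a proper submersion. By Ehresmann's theorem, any trivialisation over $[0,\eps]$ extends to $[0,1)$.
\end{proof}

\begin{example}
Let $\R X$ be smooth. For $n=1$, a chamber is an open interval or a whole circle. So Theorem~\ref{thm:main} applies to all degenerations of curves, whatever their singularities and multiplicities, unless $\pi$ is positive on a punctured neighbourhood of a point of $\R X_0$. For $n=2$, the chambers are regions of the complement of a graph in $S^2$. So the theorem applies whenever all links of $\R X_0$ are non-empty and connected.
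\end{example}

\begin{example}\label{ex:arrangement}
Let $A=\ell_1\cdots\ell_e$ define an arbitrary arrangement of distinct real hyperplanes in $\C\P^{n+1}$. Let $G$ be a real form of degree $e$ whose zero set is smooth and transversal to all intersections of the hyperplanes. Consider $X=\{A=tG\}$ for small $t$.

At a real point of $X_0$ with $G\ne0$, the chambers are intersections of a sphere with open convex cones contained in a half-space. So they are homeomorphic to $\R^n$.

At a real point with $G=0$, the family has the local form $\ell_1(x)\cdots\ell_k(x)=ty$, with $x\in\R^n$ and $y\in\R$. For $k=1$, the function $t$ is a submersion there. For $k\ge2$, the equation is homogeneous for the weights $(1,k-1,1)$ on $(x,y,t)$. The positive part of the link is the orbit space of $\{t>0\}$, which is $\{t=1\}\cong\R^n$.

Hence condition (c) holds for every arrangement, including those for which $X$ is singular and $\pi$ is not toroidal.
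\end{example}

\section{Smooth total spaces}

In this section we assume that $Z$ is a subanalytic $(n+1)$-manifold near $Z_0$, and that $N$ is a topological $n$-manifold. In the notation \eqref{eq:notation}, the first assumption says that $L_\sigma$ is a PL $d$-sphere. The second implies that $\Lambda$ has the homology of $S^{d-1}$.

\begin{lemma}\label{lem:acyclic}
All chambers are acyclic.
\end{lemma}

\begin{proof}
We show by descending induction on $\dim\sigma$ that $F$ is acyclic. If $d=0$, then $F$ is a point. Let $d\ge1$. The fibres of \eqref{eq:g} are acyclic by induction, so $\partial F$ has the homology of $S^{d-1}$ by \ref{T1}. By Alexander duality, $L_\sigma\setminus\partial F$ consists of two acyclic components. One of them is the interior of $F$.
\end{proof}

\begin{lemma}\label{lem:low}
If $n\le4$, or if $N$ is a PL manifold outside a finite set, then all chambers are contractible.
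\end{lemma}

\begin{proof}
We use descending induction again. We know that $F$ is acyclic, which is enough if $d\le2$. Let $d\ge3$. By induction and \ref{T1}, we have $\partial F\simeq\Lambda$. We claim that $\partial F$ is simply connected.

If $d=3$, it is a surface with the homology of $S^2$. If $\sigma$ is a vertex, the claim follows from \ref{T4} applied to $N$. In the remaining case, $d\ge4$ and $\dim\sigma\ge1$, so that $n\ge5$. Then the open cell $(\sigma,P)$ contains PL manifold points of $N$, and $\Lambda$ is a PL sphere. This proves the claim.

Let $F'$ be the closure of $L_\sigma\setminus F$. Van Kampen's theorem gives $\pi_1(F)*\pi_1(F')=\pi_1(S^d)=1$. So $F$ is simply connected, and hence contractible.
\end{proof}

If some chamber is not simply connected, the cylinder $\Cyl(\spe)$ is not a product. Nevertheless, a collar turns it into a manifold.

\begin{lemma}\label{lem:collar}
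Let $n\ge2$, and let $\Omega$ be obtained from $\wt f^{-1}([0,\eps])$ by attaching $N\times[-1,0]$ along $N=N\times\{0\}$. Then $\Omega$ is a compact topological manifold with boundary $M\sqcup(N\times\{-1\})$. As a polyhedron, it collapses onto $N\times\{-1\}$.
\end{lemma}

\begin{proof}
Away from $N\times\{0\}$, the first claim is clear. By \ref{T4}, it suffices to show that the link in $\Omega$ of a point $y\in N\times\{0\}$ is a simply connected space with the homology of $S^n$. We may assume that $\alpha(y)$ is a vertex.

By Lemma~\ref{lem:cells}, the link is $\wt U$ with a cone attached along $\Lambda$. It is homotopy equivalent to $\wt U/\Lambda$, which is the one-point compactification of $U$. Since $U$ is open in the sphere $S^n=L_{\alpha(y)}$, this compactification equals $S^n/(S^n\setminus U)$. The subcomplex $S^n\setminus U$ is acyclic, by Lemma~\ref{lem:acyclic} and Alexander duality. In particular it is connected. So the quotient is simply connected and has the homology of $S^n$.

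For the second claim, let $\kappa$ run through the simplices having both zero and positive vertices, in order of decreasing dimension. Collapse the lift of the polytope $\kappa\cap\{f\le\eps\}$ from its free facet $\kappa\cap\{f=\eps\}$. This leaves $N\times[-1,0]$, which collapses onto $N\times\{-1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}, parts (a)--(c)]
Part (a) follows from Lemma~\ref{lem:low} and Theorem~\ref{thm:main}. Part (b) follows from Lemma~\ref{lem:acyclic} and Theorem~\ref{thm:main}, since a simply connected acyclic polyhedron is contractible.

For (c), the fibres of $\spe$ are acyclic, so it is a homology isomorphism by \ref{T1}. We may therefore assume that $M$ and $N$ are connected. The same argument applies to the pull-back $\widehat M\to\widehat N$ of $\spe$ to the universal cover of $N$. Thus $\widehat M$ is connected, and $\spe$ is surjective on $\pi_1$.

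Suppose that $\spe$ is also injective on $\pi_1$. Then $\widehat M$ is simply connected, and $\spe$ is a homotopy equivalence by Whitehead's theorem. If $n\le4$, part (a) gives a family $h_t$ as in the proof of Proposition~\ref{prop:cyl}, which is a homotopy from $\spe$ to a homeomorphism.

If $n\ge5$, the manifold $\Omega$ of Lemma~\ref{lem:collar} is an $h$-cobordism between $N$ and $M$. Its Whitehead torsion vanishes, because $\Omega$ collapses onto $N$ and torsion is a topological invariant \cite{Cha}. The topological $s$-cobordism theorem \cite[Essay III]{KS} states that such a cobordism, in dimension at least six, is a product. The product structure gives a homeomorphism $M\to N$ homotopic to $\spe$. The converse is clear.
\end{proof}

\begin{remark}
The kernel of $\pi_1(\spe)$ is $\pi_1(\widehat M)$, and it is perfect since $H_1(\widehat M)=0$. So, under the hypotheses of Theorem~\ref{thm:smooth}, the spaces $\R X_t$ and $\R\wt X_0^+$ are homeomorphic in any dimension if the components of $\R X_t$ have solvable or free fundamental groups.
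\end{remark}

\begin{example}
The smoothness of $\R X$ cannot be omitted. Let $Y\to\DD$ be the family of cubics $y^2z=x^3+tz^3$, and give $X=Y\times_\DD Y$ the involution $(u,v)\mapsto(\bar v,\bar u)$. For $t>0$, the real locus $\R X_t\cong Y_t$ is a torus. There is one chamber at each point of $\R X_0$; at the cusp it is a punctured torus. Hence $\R\wt X_0^+\cong Y_0\cong S^2$.
\end{example}

\section{Cones over homology spheres}

We now construct the examples that make Theorem~\ref{thm:smooth} sharp. Let $W$ be a compact smooth acyclic $4$-manifold with boundary, embedded in the affine chart $\{x_1\ne0\}$ of $\R\P^4$. Its boundary is a homology $3$-sphere.

Choose a smooth function on $\R\P^4$ that has $0$ as a regular value and is non-negative exactly on $W$. Approximate it in the $C^1$ topology by $Q(x)/|x|^e$, where $Q$ is a real form of even degree $e$ in $x=(x_1,\dots,x_5)$. After a perturbation, $Q$ defines a smooth hypersurface in $\C\P^4$. After a small isotopy, $W=\{Q\ge0\}$. Put
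\[
X_W=\{Q(x)=t\,x_0^e\}\subset\C\P^5\times\DD .
\]

\begin{lemma}\label{lem:cone}
The projection $X_W\to\DD$ is a real degeneration of dimension $4$ with smooth total space. Its real fibre over $t>0$ is the double of $W$. Its real positive special fibre is the suspension $\Sigma(\partial W)$. Each chamber is a hemisphere or is homeomorphic to the interior of $W$.
\end{lemma}

\begin{proof}
We have $dQ\ne0$ for $x\ne0$. Hence $X_W$ is smooth, and the only critical point of the projection is the vertex $v=(1:0:\dots:0)$ over $t=0$.

For $t>0$, a real point of the fibre is given by $x\in W$, normalised by $x_1=1$, and $x_0=\pm(Q(x)/t)^{1/e}$. So the real fibre is the double of $W$.

The real special fibre minus $v$ is $\partial W\times\R$, with coordinate $x_0$ on the second factor. At each of its points there is a single chamber, a hemisphere. Near $v$, the total space is $\R^5$ and the projection is $Q$. The chambers at $v$ are thus two antipodal copies of the interior of $W$. As $x_0\to\pm\infty$, a point approaches $v$ along one or the other. So the blow-up compactifies the two ends of $\partial W\times\R$ by one point each.
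\end{proof}

Let $n\ge5$, and consider the degeneration $X=X_W\times(\C\P^1)^{n-4}$. Its real positive special fibre is
\[
N=\Sigma(\partial W)\times(S^1)^{n-4}.
\]
This is a polyhedral homology $n$-manifold in which every link is a suspension of a connected space. By \ref{T4}, it is a topological manifold. This is an instance of the double suspension theorem.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}, sharpness]
Lickorish \cite{Lic} constructed compact contractible $4$-manifolds, smoothly embedded in $S^4$, whose complements are not simply connected. Let $W$ be the closure of such a complement. It embeds in $\R^4$ and is acyclic by Alexander duality. So $\pi_1(W)$ is a non-trivial perfect group. The double of $W$ retracts onto $W$, hence $\pi_1(\R X_t)$ is not abelian. On the other hand, $\pi_1(N)=\Z^{n-4}$.
\end{proof}

\begin{example}\label{ex:mazur}
Let $W\subset\R^4$ be Mazur's manifold \cite{Maz}. It is contractible, but its boundary is not simply connected. All chambers of $X_W$ are contractible, while $\Sigma(\partial W)$ is not a manifold. So the manifold condition in Theorem~\ref{thm:main}(b) cannot be dropped.

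The product $X_W\times\C\P^1$ does satisfy (b), so its blow-up is topologically trivial. However, $N=\Sigma(\partial W)\times S^1$ has an edge with link $\partial W$ and is not a PL manifold. By \ref{S2}, there is no subanalytic homeomorphism between the polyhedron $N$ and $\R X_t$.
\end{example}

\section{The relative version}\label{sec:relative}

Let $\R X$ be smooth. We may discard any components on which $\pi$ vanishes identically. Fix a Whitney stratification of $\R X_0$ satisfying Thom's condition: if $q_j\notin\R X_0$ converge to a point $p$ of a stratum $S$, then every limit of the spaces $\ker d\pi_{q_j}$ contains $T_pS$. Such stratifications exist \cite{KP}. Put $T_p=T_pS$ for $p\in S$, and $T_p=\ker d\pi_p$ for $p\notin\R X_0$.

\begin{definition}
Closed analytic submanifolds $Y_1,\dots,Y_m\subset\R X$ form a \emph{transversal collection} if the following holds for some such stratification. For every $p$, the codimension of $T_p\cap\bigcap_{i\,:\,p\in Y_i}T_pY_i$ in $T_p\R X$ is the sum of the codimensions of these subspaces.
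\end{definition}

For a totally real semi-stable degeneration with its normal crossing stratification, this is the condition of \cite[Section 6]{Rau}, imposed on the real loci. In general, each $\pi|_{Y_I}$ is proper, and it is a submersion away from $0$. So Theorem~\ref{thm:main} applies to it, with the same proof.

Like Nakayama and Ogus, we pass from local to global triviality by a theorem of Siebenmann. We need its version respecting subspaces \cite[\S6, in particular 6.9--6.14]{SieDef}.

\begin{enumerate}[label=(T\arabic*),start=6]
\item\label{T6} Let $E\to[0,1)$ be a proper map of metrisable spaces, and let $E_1,\dots,E_m\subset E$ be closed. Suppose that each point of $E$ has a neighbourhood homeomorphic to $\R^n\times J$ over an open subset $J\subset[0,1)$, in which each $E_i$ is empty or is the product of a coordinate subspace with $J$. Then $(E,E_1,\dots,E_m)\to[0,1)$ is a locally trivial bundle of tuples.
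\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
Let $p\in\R X_0$ and $I=\{i:p\in Y_i\}$. Near $p$, choose an analytic submersion $u=(u_i)_{i\in I}$ to $\R^c=\prod_{i\in I}\R^{c_i}$ with $Y_i=\{u_i=0\}$. By transversality, $du$ is surjective on $T_p$. By the Whitney and Thom conditions, it is surjective on $T_q$ for all $q$ near $p$.

Stratify $\R\times\R^c$ by $\{0\}\times\R^c$ and its complement. The surjectivity of $du$ shows that $(\pi,u)$ is a stratified submersion near $p$. It also shows that the Whitney and Thom inclusions persist after intersecting with $\ker du$. Hence $(\pi,u)$ is a Thom map near $p$.

As in the proof of Thom's second isotopy lemma, the constant vector fields in the $\R^c$-directions lift to controlled vector fields with continuous local flows \cite[Chapter II, \S\S2--4]{GWPL}. Composing these flows identifies a neighbourhood of $p$ with $V\times D$. Here $V$ is a neighbourhood of $p$ in $Y_I$, and $D\subset\R^c$ is a cube around $0$. Under this identification, $u$ is the second projection and $\pi$ is pulled back from $V$.

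The blow-up is local and commutes with taking the product with $D$. Therefore
\begin{equation}\label{eq:product}
\alpha^{-1}(V\times D)\cong\wt V^+\times D
\end{equation}
over $[0,1)$, and $\alpha^{-1}(Y_i)$ corresponds to $\{u_i=0\}$. In particular, $\wt Y_J^+=\alpha^{-1}(Y_J)=\bigcap_{i\in J}\wt Y_i^+$ for every $J\subset\{1,\dots,m\}$.

If $H$ exists, it restricts to a trivialisation of each $\wt Y_J^+$. The condition on chambers then follows from Theorem~\ref{thm:main}.

Conversely, assume this condition. By Theorem~\ref{thm:main}, each $\wt Y_I^+$ is the product of a manifold with $[0,1)$. Hence \eqref{eq:product} provides the charts required in \ref{T6} at all points over $0$. Over $(0,1)$ they exist by transversality. So the tuple $(\R\wt X^+,\wt Y_1^+,\dots,\wt Y_m^+)$ is a bundle over $[0,1)$, and is therefore trivial.
\end{proof}

\begin{remark}
If $n\le4$, Lemma~\ref{lem:low} turns the criterion into the requirement that each $\wt Y_{I,0}^+$ is a topological manifold of dimension $\dim Y_I-1$. We do not have a criterion for collections that are not transversal to the special fibre.
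\end{remark}

\section{Higher-dimensional bases}

A map $f\colon E\to B$ of compact metric spaces is \emph{completely regular} if, for each $b\in B$ and $\eta>0$, all fibres $E_{b'}$ with $b'$ close to $b$ admit a homeomorphism onto $E_b$ that moves points by less than $\eta$. We use the theorem of Dyer and Hamstrom \cite{DH}, in the form obtained by combining it with \ref{T3}.

\begin{enumerate}[label=(T\arabic*),start=7]
\item\label{T7} A completely regular map of compact metric spaces, with finite-dimensional base and closed manifolds as fibres, is a locally trivial fibre bundle.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
For an arc $\gamma$ as in the statement, $E_\gamma\to[0,1]$ is a subanalytic degeneration of dimension $n$. If $f$ is a bundle, then $E_\gamma$ is the product of a manifold with $[0,1]$. So it has exactly one end at each point over $0$, and it coincides with its blow-up. By Theorem~\ref{thm:sub}, its chambers are homeomorphic to $\R^n$.

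Conversely, assume the condition on arcs. Then $\alpha\colon\wt E_\gamma^+\to E_\gamma$ is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism. By Theorem~\ref{thm:sub}, $E_\gamma$ is trivial near $0$. So for small $t$ there are homeomorphisms $E_{\gamma(t)}\to E_{\gamma(0)}$ that move points arbitrarily little.

Fix $b\in B$ and $\eta>0$. Cover $E$ by finitely many subanalytic sets $A_j$ of diameter less than $\eta$. Call $b'\in B^\circ$ \emph{good} if there is a homeomorphism $h\colon E_{b'}\to E_b$ such that
\[
\dist(h(x),A_j)<\eta\qquad\text{for all } j \text{ and all } x\in E_{b'}\cap A_j .
\]
Such an $h$ moves points by less than $2\eta$.

Whether $b'$ is good depends only on the homeomorphism type of the tuple $(E_{b'},(E_{b'}\cap A_j)_j)$. By \ref{S3}, this type is constant on each piece of a finite subanalytic partition of $B^\circ$. If $b$ lies in the closure of a piece, the curve selection lemma gives an arc $\gamma$ with $\gamma(0)=b$ and $\gamma((0,1])$ in that piece. By the previous paragraphs, $\gamma(t)$ is good for small $t>0$, so the whole piece is good. Hence $b$ has an open neighbourhood $V_b$ such that all points of $V_b\cap B^\circ$ are good.

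Now let $b'\in V_b$ be arbitrary. Since $B^\circ$ is dense, there is a point $b''\in V_b\cap V_{b'}\cap B^\circ$. Passing through $E_{b''}$ gives a homeomorphism $E_{b'}\to E_b$ that moves points by less than $4\eta$. Thus $f$ is completely regular and all its fibres are closed $n$-manifolds. The claim follows from \ref{T7}.
\end{proof}

\begin{thebibliography}{GWPL76}
\small
\bibitem[AM22]{AM} E. Ambrosi and M. Manzaroli, \emph{Betti numbers of real semistable degenerations via real logarithmic geometry}, arXiv:2211.12134.
\bibitem[Arg21]{Arg} H. Arg\"uz, \emph{Real loci in (log) Calabi--Yau manifolds via Kato--Nakayama spaces of toric degenerations}, Eur. J. Math. 7 (2021); arXiv:1610.07195.
\bibitem[Arm71]{Arm} S. Armentrout, \emph{Cellular decompositions of 3-manifolds that yield 3-manifolds}, Mem. Amer. Math. Soc. 107 (1971).
\bibitem[\v Cer69]{Cer} A. V. \v Cernavski\u\i, \emph{Local contractibility of the group of homeomorphisms of a manifold}, Mat. Sb. 79 (1969), 307--356.
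\bibitem[Cha74]{Cha} T. A. Chapman, \emph{Topological invariance of Whitehead torsion}, Amer. J. Math. 96 (1974), 488--497.
\bibitem[CL75]{CL} P. T. Church and K. Lamotke, \emph{Non-trivial polynomial isolated singularities}, Indag. Math. 37 (1975), 149--154.
\bibitem[Coh67]{Coh} M. M. Cohen, \emph{Simplicial structures and transverse cellularity}, Ann. of Math. 85 (1967), 218--245.
\bibitem[Cos00]{Cos} M. Coste, \emph{An introduction to o-minimal geometry}, Pisa, 2000.
\bibitem[DV09]{DV} R. J. Daverman and G. A. Venema, \emph{Embeddings in manifolds}, Grad. Stud. Math. 106, AMS, 2009.
\bibitem[Dav08]{Dav} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton Univ. Press, 2008.
\bibitem[vdD98]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.
\bibitem[DH58]{DH} E. Dyer and M.-E. Hamstrom, \emph{Completely regular mappings}, Fund. Math. 45 (1958), 103--118.
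\bibitem[Edw80]{Edw} R. D. Edwards, \emph{The topology of manifolds and cell-like maps}, Proc. ICM (Helsinki, 1978), 111--127.
\bibitem[EK71]{EK} R. D. Edwards and R. C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971), 63--88.
\bibitem[FK12]{FK} J. Fern\'andez de Bobadilla and J. Koll\'ar, \emph{Homotopically trivial deformations}, J. Singul. 5 (2012); arXiv:1201.2904.
\bibitem[FP24]{FP} J. Fern\'andez de Bobadilla and T. Pe{\l}ka, \emph{Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families}, Ann. of Math. 200 (2024); arXiv:2204.07007.
\bibitem[Fox57]{Fox} R. H. Fox, \emph{Covering spaces with singularities}, in: Algebraic geometry and topology, Princeton Univ. Press, 1957, 243--257.
\bibitem[Fre82]{Fre} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.
\bibitem[GS80]{GS} D. E. Galewski and R. J. Stern, \emph{Classification of simplicial triangulations of topological manifolds}, Ann. of Math. 111 (1980), 1--34.
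\bibitem[GWPL76]{GWPL} C. G. Gibson, K. Wirthm\"uller, A. A. du Plessis and E. J. N. Looijenga, \emph{Topological stability of smooth mappings}, Lecture Notes in Math. 552, Springer, 1976.
\bibitem[HPV00]{HPV} J. Hubbard, P. Papadopol and V. Veselov, \emph{A compactification of H\'enon mappings in $\C^2$ as dynamical systems}, Acta Math. 184 (2000), 203--270.
\bibitem[Kin78]{Kin} H. C. King, \emph{Topological type of isolated critical points}, Ann. of Math. 107 (1978), 385--397.
\bibitem[KS77]{KS} R. C. Kirby and L. C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Stud. 88, 1977.
\bibitem[KP94]{KP} K. Kurdyka and A. Parusi\'nski, \emph{$w_f$-stratification of subanalytic functions and the {\L}ojasiewicz inequality}, C. R. Acad. Sci. Paris S\'er. I 318 (1994), 129--133.
\bibitem[Lac77]{Lac} R. C. Lacher, \emph{Cell-like mappings and their generalizations}, Bull. Amer. Math. Soc. 83 (1977), 495--552.
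\bibitem[Lic03]{Lic} W. B. R. Lickorish, \emph{Knotted contractible 4-manifolds in $S^4$}, Pacific J. Math. 208 (2003), 283--290.
\bibitem[Maz61]{Maz} B. Mazur, \emph{A note on some contractible 4-manifolds}, Ann. of Math. 73 (1961), 221--228.
\bibitem[MT07]{MT} J. Morgan and G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monogr. 3, AMS, 2007.
\bibitem[NO10]{NO} C. Nakayama and A. Ogus, \emph{Relative rounding in toric and logarithmic geometry}, Geom. Topol. 14 (2010), 2189--2241.
\bibitem[New66]{New} M. H. A. Newman, \emph{The engulfing theorem for topological manifolds}, Ann. of Math. 84 (1966), 555--571.
\bibitem[Pop25]{PP} P. Popescu-Pampu, \emph{An introduction to real oriented blowups in toric, toroidal and logarithmic geometries}, arXiv:2507.11982.
\bibitem[Qui82]{Qui} F. Quinn, \emph{Ends of maps. III: Dimensions 4 and 5}, J. Differential Geom. 17 (1982), 503--521.
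\bibitem[Rau22]{Rau} J. Rau, \emph{Real semi-stable degenerations, real-oriented blow-ups and straightening corners}, arXiv:2203.17097.
\bibitem[Shi97]{Shi} M. Shiota, \emph{Geometry of subanalytic and semialgebraic sets}, Progr. Math. 150, Birkh\"auser, 1997.
\bibitem[SY84]{SY} M. Shiota and M. Yokoi, \emph{Triangulations of subanalytic sets and locally subanalytic manifolds}, Trans. Amer. Math. Soc. 286 (1984), 727--750.
\bibitem[Sie72a]{SieCE} L. C. Siebenmann, \emph{Approximating cellular maps by homeomorphisms}, Topology 11 (1972), 271--294.
\bibitem[Sie72b]{SieDef} L. C. Siebenmann, \emph{Deformation of homeomorphisms on stratified sets}, Comment. Math. Helv. 47 (1972), 123--163.
\bibitem[Sma57]{Sma} S. Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. 8 (1957), 604--610.
\end{thebibliography}

\end{document}
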